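\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Uniqueness for ergodic Hamilton--Jacobi systems]{Uniqueness and non-uniqueness in the ergodic problem for weakly coupled viscous Hamilton--Jacobi systems}
\author{Claude}
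\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions bounded from below of the ergodic problem in $\RN$ for two weakly coupled viscous Hamilton--Jacobi equations with coercive sources. Uniqueness was known when the sources satisfy a gradient bound and a doubling condition and are comparable. We prove that the doubling condition alone suffices, and that a one-sided comparison alone suffices. Some hypothesis is necessary: for $N\ge2$ and all admissible Hamiltonians and switching rates, there are smooth coercive sources for which uniqueness fails. For a single equation we obtain uniqueness for every coercive source, including in the subquadratic case. One ingredient is an $L^q$ estimate, $1<q<\infty$, for the logarithmic gradient of a stationary Fokker--Planck density.
\end{abstract}
\keywords{Elliptic systems, viscous Hamilton--Jacobi equations, ergodic problem, switching diffusions, logarithmic gradient}
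\subjclass[2020]{35J60, 35P30, 35Q84, 49L25}
\maketitle

\section{Introduction}
This article concerns the uniqueness of pairs $(\bm u,\lambda)$, with $\bm u=(u_1,u_2)$ of class $C^2$ and bounded from below, which satisfy
\begin{equation}\label{EP}\tag{EP}
\cN_k[\bm u]:=-\Delta u_k+H_k(x,\nabla u_k)+\alpha_k(x)(u_k-u_j)=f_k(x)-\lambda\quad\text{in }\RN,\quad k=1,2.
\end{equation}
Here and below $j=3-k$ is the index other than $k$. Subsolutions ($\le$) and supersolutions ($\ge$) are also of class $C^2$, and inequalities between vectors are componentwise. Our standing hypothesis is that of Arapostathis, Biswas and Roychowdhury \cite{ABR}.

\begin{assumption}\label{A1}
There are constants $\alpha_0,C_1>0$ and $\gamma_1,\gamma_2>1$ such that, for $k=1,2$:
\begin{itemize}
\item[(A1)] $\alpha_k\in C^1(\RN)$, $\alpha_0^{-1}\le\alpha_k\le\alpha_0$ and $|\nabla\alpha_k|\le\alpha_0$.
\item[(A2)] $H_k\in C^1(\RN\times\RN)$ is strictly convex in $p$, and $H_k(x,p)=\sup_\xi\{\xi\cdot p-\ell_k(x,\xi)\}$ with $\ell_k$ continuous and strictly convex in $\xi$.
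\item[(A3)] $C_1^{-1}|p|^{\gamma_k}-C_1\le H_k(x,p)\le C_1(1+|p|^{\gamma_k})$ and $|\nabla_xH_k(x,p)|\le C_1(1+|p|^{\gamma_k})$.
\end{itemize}
\end{assumption}

We write $\gamma'=\gamma/(\gamma-1)$, $\ug=\min_k\gamma_k$ and $\og=\max_k\gamma_k$. By convexity, $|\nabla_pH_k|\le C(1+|p|^{\gamma_k-1})$ and $\ell_k\ge C^{-1}|\xi|^{\gamma_k'}-C$. A function is \emph{coercive} if it tends to $+\infty$ as $|x|\to\infty$. The critical value is
\[
\lambda^*=\lambda^*(\bm f)=\sup\{\lambda:\ \eqref{EP}\text{ has a subsolution}\}.
\]

\subsection{Background and motivation}
System \eqref{EP} is the dynamic programming equation for the long-run average control of a diffusion that switches between two regimes at rates $\alpha_k$ and pays $f_k+\ell_k$ in regime $k$.

For a single equation, uniqueness goes back to Bensoussan and Frehse \cite{BF} in the quadratic case and to Ichihara \cite{I} for sources of power growth. Barles and Meireles \cite{BM} proved it for $H=|p|^\gamma/\gamma$ and any locally Lipschitz coercive $f$ when $\gamma\ge2$, but needed power growth when $\gamma<2$. Arapostathis, Biswas and Caffarelli \cite{ABC} replaced power growth by the bound $|\nabla f|\le C(1+|f|^{2-1/\gamma})$. We know of no subquadratic uniqueness theorem for general coercive $f$.

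Systems in the whole space were treated in \cite{ABR}. We use the following existence result from that paper.

\medskip\noindent\textbf{Theorem A} (\cite[Theorem 1.2]{ABR})\textbf{.}
\emph{Under Assumption \ref{A1}, if $f_1,f_2\in C^1(\RN)$ are coercive, then $\lambda^*$ is finite and \eqref{EP} has a solution $(\bm u,\lambda^*)$ which is bounded from below.}
\medskip

Uniqueness is proved in \cite[Theorem 1.3]{ABR} under three further conditions, imposed together: the gradient bound $|\nabla f_k|\le C(1+|f_k|^{2-1/\gamma_k})$, the doubling condition (D) below, and $f_1\asymp f_2$ outside a compact set. In \cite[Theorem 2.2]{ABR} the last condition is replaced by $f_k\asymp|x|^{\beta_k}$ at infinity, for a restricted range of $\beta_1,\beta_2$. It is natural to ask whether coercivity alone is enough.

\subsection{Main results}
We consider two conditions, in which $C_2$ is a positive constant.
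\begin{itemize}
\item[(D)] $\sup_{B_1(x)}|f_k|\le C_2(1+|f_k(x)|)$ for all $x\in\RN$ and $k=1,2$.
\item[(O)] Possibly after exchanging the indices, $\gamma_1\ge\gamma_2$ and $f_1\le C_2f_2$ outside a compact set.
\end{itemize}

\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold, let $f_1,f_2\in C^1(\RN)$ be coercive, and suppose that either {\rm(D)} or {\rm(O)} holds. If $(\bm u,\lambda)$ solves \eqref{EP} and $\bm u$ is bounded from below, then $\lambda=\lambda^*$. Moreover, every solution with eigenvalue $\lambda^*$, bounded from below or not, equals $(u_1+c,u_2+c)$ for a constant $c$.
\end{theorem}

This follows from Theorem A and Theorems \ref{TD} and \ref{TO} below. Thus the gradient bound in \cite{ABR} is unnecessary, and either of the other two conditions suffices by itself. Condition (D) allows $f_k\asymp|x|^{\beta_k}$ for all $\beta_1,\beta_2>0$. Condition (O) holds whenever $f_1\asymp f_2$ at infinity, whatever the exponents $\gamma_k$, and it restricts neither growth nor oscillation. Applying Theorem \ref{TO} to two copies of one equation settles the scalar case.

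\begin{corollary}\label{C1}
Let $H$ satisfy {\rm(A2)--(A3)} with any exponent $\gamma>1$, and let $f$ be continuous and coercive. Up to adding a constant to $u$, there is at most one pair $(u,\lambda)$, with $u\in C^2(\RN)$ bounded from below, such that $-\Delta u+H(x,\nabla u)=f-\lambda$ in $\RN$.
\end{corollary}

For systems, in contrast, coercivity is not enough, even when $H_1=H_2=|p|^2$ and $\alpha_1=\alpha_2=1$.

\begin{theorem}\label{T2}
Let $N\ge2$, and let $H_k,\alpha_k$ be any data satisfying Assumption \ref{A1}. There are coercive $f_1,f_2\in C^\infty(\RN)$ for which \eqref{EP} has two nonnegative solutions with different eigenvalues.
\end{theorem}

\begin{remark}
We do not decide whether uniqueness can fail for $N=1$ when neither (D) nor (O) holds.
\end{remark}

\emph{Section \ref{S2} begins with the estimates we need, and then treats (D), (O) and the counterexample in turn. Two of the estimates are proved in Appendices \ref{AppA} and \ref{AppB}.}

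\section{Proofs of main results}\label{S2}
Assumption \ref{A1} is in force from now on. Positive constants $c,C$ may change from line to line. For $0\le\phi\in W^{1,1}_{\rm loc}(\RN)$ put
\[
I_q(\phi)=\int_{\{\phi>0\}}|\nabla\phi|^q\phi^{1-q}\,dx .
\]
Under (O), the next estimate takes the place of pointwise gradient bounds.

\begin{proposition}\label{P}
Let $1<q<\infty$ and $0\le\rho\in L^1(\RN)$. Suppose that $\Delta\rho+\dv(\rho\xi)=a\rho$ in distributions, where $|\xi|,a\in L^q(\rho\,dx)$. Then $\rho\in W^{1,1}(\RN)$ and
\[
I_q(\rho)\le C(N,q)\int(1+|\xi|^q+|a|^q)\rho .
\]
\end{proposition}

The proof is in Appendix \ref{AppA}. When $a=0$, scaling gives $I_q(\rho)\le C\int|\xi|^q\rho$. This inequality is due to Bogachev and R\"ockner \cite{BR} for $q=2$. Bogachev, Popova and Shaposhnikov \cite{BPS} show that it fails for $q=1$, and record the question for other $q$ as open.

The following bound is of a type due to Lions \cite{L}. A proof under our hypotheses is in Appendix \ref{AppB}.

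\begin{lemma}\label{Lgrad}
Let $0<r\le1$, $G\ge1$ and $w\in C^2(\overline B_r(x))$. If $|-\Delta w+H_k(\cdot,\nabla w)|\le G$ in $B_r(x)$, then $|\nabla w(x)|\le C\bigl(G^{1/\gamma_k}+r^{-1/(\gamma_k-1)}\bigr)$, with $C$ independent of $x,r,G,w$.
\end{lemma}

Fix a smooth, radially nonincreasing $\eta$ with $\eta=1$ on $B_1$ and $\eta=0$ outside $B_2$.

\begin{lemma}\label{Libp}
Let $w$ be locally Lipschitz.
\begin{itemize}
\item[(a)] Let $\gamma>1$ and $0\le\phi\in W^{1,1}(\RN)$. If $-\Delta w+c|\nabla w|^\gamma+g\le G$ in distributions near the support of $\phi$, with $g,G\ge0$ locally bounded, then
\[
\int(|\nabla w|^\gamma+g)\phi\le C(c,\gamma)\Bigl(\int G\phi+I_{\gamma'}(\phi)\Bigr).
\]
\item[(b)] If $J$, $\dv J$, $\nabla w\cdot J$ and $w\dv J$ are integrable on $\RN$, then $\int\nabla w\cdot J=-\int w\dv J$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), test with $\phi\,\eta(x/R)^{\gamma'}$, use Young's inequality, and let $R\to\infty$. For (b), test with $\eta(x/R)\max\{-n,\min\{w,n\}\}$, and let first $R\to\infty$ and then $n\to\infty$.
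\end{proof}

The same cut-off allows us to test a differential inequality for $w$ with $\phi$ whenever $|\nabla w|(\phi+|\nabla\phi|)$ is integrable and each lower-order term is either integrable against $\phi$ or nonnegative and on the smaller side. We also use Kato's inequality: for $C^2$ functions,
\[
\Delta\max\{w_1,w_2\}\ge\Ind_{\{w_1\ge w_2\}}\Delta w_1+\Ind_{\{w_1<w_2\}}\Delta w_2 .
\]

\begin{lemma}\label{Ldesc}
There are $c,G_0>0$ with the following properties.
\begin{itemize}
\item[(a)] Let $G\ge G_0$. If $-\Delta w+H_k(\cdot,\nabla w)\ge G$ on $B_1(x)\cap\{w\le w(x)\}$, then $w(y)\le w(x)-cG^{1/\gamma_k}$ for some $y\in\partial B_1(x)$.
\item[(b)] If $\bm f$ is coercive, every supersolution $(\bm u,\lambda)$ bounded from below is coercive. If $u_k(x)$ is the minimum of $\bm u$ over both variables $x$ and $k$, then $f_k(x)\le\lambda+C_1$.
\end{itemize}
\end{lemma}

\begin{proof}
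(a) Minimize $w(y)+a|y-x|^2$ over $\overline B_1(x)$, where $a=cG^{1/\gamma_k}$. An interior minimum would give $G\le2Na+C_1(2a)^{\gamma_k}+C_1$, which is false for small $c$ and large $G_0$. Hence the minimum lies on the boundary.

(b) Assume $\bm u\ge0$, and let $2G=\inf_{B_1(x)}f_k-\lambda$, which tends to infinity with $|x|$. Either $\alpha_0u_k(x)\ge G$, or (a) applies to $u_k$ and gives $u_k(x)\ge cG^{1/\gamma_k}$. Finally, $\cN_k[\bm u]\le H_k(x,0)\le C_1$ at a minimum.
\end{proof}

\begin{lemma}\label{Lloc}
Suppose that $\bm v$ is $C^2$ on $\overline B_4(x)$ and $|\cN_k[\bm v]|\le G_k$ there, with $G_k\ge1$. Put $h=G_1^{1/\gamma_1}+G_2^{1/\gamma_2}$ and $D=|v_1(x)-v_2(x)|$. Then
\begin{gather}
\sup_{B_2(x)}|\nabla v_k|^{\gamma_k}\le C(G_k+h+D),\label{loc1}\\
\osc_{B_2(x)}v_1+\osc_{B_2(x)}v_2\le\tfrac12D+Ch,\label{loc2}\\
v_k(x)-v_j(x)\le C(G_k+h).\label{loc3}
\end{gather}
\end{lemma}

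\begin{proof}
Let $S(r)=\sup_{B_r(x)}|v_1-v_2|$. For $3\le r<R\le4$, Lemma \ref{Lgrad} and Young's inequality give
\begin{align*}
S(r)&\le D+C\sum_k\Bigl((G_k+S(R))^{1/\gamma_k}+(R-r)^{-1/(\gamma_k-1)}\Bigr)\\
&\le\tfrac12S(R)+D+Ch+C(R-r)^{-1/(\ug-1)}.
\end{align*}
The standard iteration lemma \cite[Lemma 6.1]{G} yields $S(3)\le C(D+h)$. Lemma \ref{Lgrad} with $r=1$ now gives \eqref{loc1}, and \eqref{loc2} follows by Young's inequality. If $v_k(x)-v_j(x)=D$, then $v_k-v_j\ge D/2-Ch$ in $B_2(x)$. Either this lower bound is negative, or we apply Lemma \ref{Libp}(a) to the $k$th equation with a fixed bump function. In both cases we get \eqref{loc3}.
\end{proof}

Adding a constant to $\bm f$ only shifts the eigenvalues. In Sections \ref{SD} and \ref{SO} we therefore assume that $f_1,f_2\ge1$.

\subsection{Uniqueness under the doubling condition}\label{SD}
Here $\bm f$ is coercive and satisfies (D), so $f_k\asymp f_k(x)$ on $B_4(x)$, uniformly in $x$. Set
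\[
h=f_1^{1/\gamma_1}+f_2^{1/\gamma_2},\qquad \tilde f_k=f_k+h .
\]
Fix any solution $(\bm v,\lambda^*)$ and let $D=|v_1-v_2|$. Lemma \ref{Lloc} holds at every $x$ with $G_k=Cf_k(x)$. Since \eqref{loc3} gives $D\le C(f_j+\tilde f_k)$, we deduce from \eqref{loc1} that
\begin{equation}\label{loc4}
\osc_{B_2(x)}v_j\le C\tilde f_k(x).
\end{equation}
It is important that no constant $c,C$ in this subsection depends on the supersolution $(\bm u,\lambda)$ under consideration.

\begin{lemma}\label{Lalt}
For every $\lambda$ there is a compact set $K$ with the following property. If $(\bm u,\lambda)$ is a supersolution, $x\notin K$ and $k\in\{1,2\}$, then $f_k-\lambda\ge G_0$ in $B_1(x)$, and some $y\in\overline B_2(x)$ satisfies one of
\begin{align}
u_k(y)&\le u_k(x)-c\,\tilde f_k(x)^{1/\gamma_k},\label{alt1}\\
u_j(y)&\le u_k(x)-c\,\tilde f_k(x).\label{alt2}
\end{align}
\end{lemma}

\begin{proof}
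Take $K$ so large that $f_1,f_2$ exceed $2|\lambda|$ and a large fixed constant on $B_2(x)$. Then $f_k-\lambda\ge2c_1f_k(x)$ in $B_1(x)$, with $c_1$ depending only on (D). If $u_j\ge u_k(x)-c_1\alpha_0^{-1}f_k(x)$ throughout $B_1(x)$, Lemma \ref{Ldesc}(a) applies to $u_k$ with $G=c_1f_k(x)$. This proves the alternative with $f_k$ in place of $\tilde f_k$ and with $y\in\overline B_1(x)$. The same is true at every point of $B_1(x)$.

Put $h_j=f_j(x)^{1/\gamma_j}$. Since $\tilde f_k(x)\le3\max\{f_k(x),h_j\}$, it remains to treat the case $f_k(x)\le h_j$. By the first paragraph, for every $z\in B_1(x)$ there are $y\in\overline B_2(x)$ and $l\in\{1,2\}$ with $u_l(y)\le u_j(z)-2c_2h_j$. If $u_j(z)\le u_k(x)+c_2h_j$ for some such $z$, then $u_l(y)\le u_k(x)-c_2h_j$, which implies \eqref{alt1} or \eqref{alt2}. Otherwise Lemma \ref{Ldesc}(a) applies to $u_k$ with $G=c_2h_j/\alpha_0$, and gives \eqref{alt1}.
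\end{proof}

Comparison with powers $u^q$, $q\downarrow1$, was used for a single equation in \cite{BM}. In our setting $\bm u^q$ need not be a supersolution. We lower the exponent gradually, and compare differences over a finite distance instead of derivatives.

\begin{lemma}\label{Lcomp}
There is $A>1$ such that $\bm v-A\bm u$ is bounded from above for every $\lambda$ and every supersolution $(\bm u,\lambda)$ bounded from below.
\end{lemma}

\begin{proof}
Let $K$ be as in Lemma \ref{Lalt}. Adding constants, we assume $\bm u\ge1$ in $\RN$ and $\bm v\le0$ on $K$.

\textbf{Step 1.} Start from $(x_0,k_0)=(x,k)$ and put $t=u_k(x)$. As long as $x_n\notin K$, Lemma \ref{Lalt} provides $(x_{n+1},k_{n+1})$ with $|x_{n+1}-x_n|\le2$ and
\[
\delta_n:=u_{k_n}(x_n)-u_{k_{n+1}}(x_{n+1})\ge c\,\tilde f_{k_n}(x_n)^{1/\gamma_{k_n}}\ge c .
\]
Since $\sum\delta_n\le t$, the chain reaches $K$ after finitely many steps. By \eqref{loc4}, each component of $\bm v$ changes at step $n$ by at most $Ch(x_n)^{\og}\le C\delta_n^{\og^2}$. Hence
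\begin{equation}\label{poly}
\bm v\le C\bm u^{Q-1},\qquad Q:=\og^2+1 .
\end{equation}
Now stop the chain at the first point $y$ at which it lies in $K$ or its index has changed. Until then, \eqref{loc4} shows that $v_j$ changes at step $n$ by at most $C\tilde f_k(x_n)\le C\delta_n^{\gamma_k}$. Therefore
\begin{equation}\label{chain}
v_j(x)\le v_j(y)+Ct^{\gamma_k},\qquad\text{where } y\in K\ \text{ or }\ u_j(y)\le t .
\end{equation}

\textbf{Step 2.} We claim that the following holds for a large fixed $A$. Let $1<q<\hat q\le Q$ with $\hat q-1\le q(q-1)$. If $v_k^+=o(u_k^{\hat q})$ at infinity for $k=1,2$, then $\bm v\le A\bm u^q$.

It suffices to show that $\bm v\le\Phi(\bm u)$, where $\Phi(s)=As^q+\varepsilon s^{\hat q}$ and $0<\varepsilon<1$. This inequality holds outside a compact set. If it fails somewhere, we add a positive constant to $\bm u$ so that $\bm v\le\Phi(\bm u)$ everywhere, with equality at some $(x,k)$. Then $x\notin K$, and Step 1 applies to the new $\bm u$.

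Put $t=u_k(x)$ and $a=\Phi(t)/t\ge At^{q-1}\ge A$, and evaluate $D$, $h$ and $\tilde f_k$ at $x$. Since $\Phi(s)/s$ is increasing, for $\delta>0$ we have
\begin{equation}\label{drop}
u_l(y)\le t-\delta\quad\Longrightarrow\quad v_l(y)\le v_k(x)-a\delta .
\end{equation}
By \eqref{loc3} and \eqref{loc4}, $v_k(x)-v_j(y)\le C\tilde f_k$ on $\overline B_2(x)$. So \eqref{alt2} is impossible for large $A$, and \eqref{alt1} holds. Then \eqref{drop} and \eqref{loc1} give $a^{\gamma_k}\tilde f_k\le C(\tilde f_k+D)$, whence $D\ge cA\tilde f_k$. For large $A$, it follows from \eqref{loc3} that $D=v_j(x)-v_k(x)$, and from \eqref{loc2} that $v_j\ge v_k(x)+D/4$ in $B_1(x)$.

Define $s>t$ by $\Phi(s)=\Phi(t)+D/4$. Then $u_j\ge s$ in $B_1(x)$, so Lemma \ref{Ldesc}(a) applies to $u_k$ with $G=G_0+(s-t)/\alpha_0$. Using \eqref{drop} and \eqref{loc1} once more, we obtain
\[
a^{\gamma_k}(s-t)\le CD\le C(s-t)\Phi'(s).
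\]
Since $s\Phi'(s)\le Q\Phi(s)$, this gives
\begin{equation}\label{slope}
a^{\gamma_k}\le C\,\Phi(s)/s .
\end{equation}
If $s\le2t$, then $\Phi(s)/s\le2^Qa$, and \eqref{slope} yields $A^{\gamma_k-1}\le C$.

Suppose that $s>2t$. In both cases of \eqref{chain} we have $v_j(y)\le\Phi(t)=v_k(x)$, so $D\le Ct^{\gamma_k}$. As $\Phi(s)\ge2\Phi(t)$, we get $As^q\le\Phi(s)\le D/2\le Ct^{\gamma_k}$. Thus $s^q\le t^{\gamma_k}$ for large $A$, and
\[
\Phi(s)/s\le2As^{\hat q-1}\le2As^{q(q-1)}\le2At^{\gamma_k(q-1)}\le2A^{1-\gamma_k}a^{\gamma_k}.
\]
Again \eqref{slope} yields $A^{\gamma_k-1}\le C$. This contradiction for large $A$ proves the claim.

\textbf{Step 3.} Let $q_*$ be the infimum of those $q>1$ for which $\bm v/\bm u^q$ is bounded from above. By \eqref{poly}, $q_*\le Q-1$. If $q_*>1$, Step 2 with $q<q_*<\hat q$ close to $q_*$ gives a contradiction, because $\bm u$ is coercive. So $q_*=1$, and Step 2 applies to every $q>1$ near $1$, with $\hat q=1+q(q-1)$. Letting $q\downarrow1$, we obtain $\bm v\le A\bm u$.
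\end{proof}

\begin{theorem}\label{TD}
Let $\bm f$ be continuous and coercive and satisfy {\rm(D)}. Let $(\bm v,\lambda^*)$ be a solution, and let $(\bm u,\lambda)$ be a supersolution bounded from below. Then $\lambda\ge\lambda^*$. If equality holds, then $\bm u=\bm v+c$ for a constant $c$.
\end{theorem}

\begin{proof}
For $t\ge1$ put $\bm u_t=\bm v+t(\bm u-\bm v)$. By convexity, $\bm u_t$ is a supersolution with eigenvalue $\lambda_t=\lambda^*+t(\lambda-\lambda^*)$. If $\bm u_t$ is bounded from below, then by Lemma \ref{Lcomp} so is
\[
\frac{A\bm u_t-\bm v}{A-1}=\bm u_{tA/(A-1)} .
\]
Hence $\bm u_t$ is bounded from below along a sequence $t\to\infty$. Lemma \ref{Ldesc}(b) gives $\lambda_t\ge1-C_1$ along this sequence, so $\lambda\ge\lambda^*$.

If $\lambda=\lambda^*$, the same lemma shows that $\bm u_t/t=\bm u-\bm v+\bm v/t$ attains its minimum in a compact set independent of $t$. In the limit, $\bm w=\bm u-\bm v$ attains a global minimum $c$, say in component $k$. For a locally bounded vector field $b$,
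\[
(-\Delta+b\cdot\nabla+\alpha_k)(w_k-c)\ge\alpha_k(w_j-c)\ge0 .
\]
The strong maximum principle gives $w_k\equiv c$, and then $w_j\equiv c$.
\end{proof}

\subsection{Uniqueness under the one-sided comparison}\label{SO}
As in \cite{ABC,ABR}, we integrate against the invariant measure of the feedback control defined by $\bm u$. The difficulty is to justify the integration by parts without pointwise information on $\bm f$.

\begin{theorem}\label{TO}
Let $\bm f$ be continuous and coercive and satisfy {\rm(O)}. Let $(\bm u,\lambda)$ be a solution bounded from below, and let $(\bm v,\hat\lambda)$ be a subsolution with $\hat\lambda\ge\lambda$. Then $\hat\lambda=\lambda$ and $\bm v=\bm u+c$ for a constant $c$.
\end{theorem}

\begin{proof}
We have $\gamma_1'\le\gamma_2'$ and $f_1\le Cf_2$ in $\RN$. Constants may now depend on $\bm u$ and $\bm v$, but not on the radius $R$ introduced in Step 3.

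\textbf{Step 1: the invariant measure.} Put $\xi_k=\nabla_pH_k(x,\nabla u_k)$ and $F_k=f_k+\ell_k(x,\xi_k)$. By Lemma \ref{Ldesc}(b), $\bm u$ is a coercive Lyapunov function for the switching diffusion with drifts $-\xi_k$. Hence there is a probability measure $(m_1,m_2)$ on $\RN\times\{1,2\}$ such that
\begin{equation}\label{FP}
\Delta m_k+\dv(\xi_km_k)=\alpha_km_k-\alpha_jm_j,\qquad \sum_k\int F_km_k\le\lambda .
\end{equation}
This is \cite[Lemma 2.3]{ABR}, whose proof uses only continuity and coercivity of $\bm f$. By elliptic regularity and the weak Harnack inequality, each $m_k$ is a positive function in $W^{1,q}_{\rm loc}$ for all $q<\infty$.

By \eqref{FP}, $(f_k+|\xi_k|^{\gamma_k'})m_k\in L^1$. Let $m=m_1+m_2$. Then $f_1m\in L^1$ by (O). Summing the equations in \eqref{FP} and applying Proposition \ref{P}, we also get $I_{\gamma_1'}(m)<\infty$.

Let $d=v_2-v_1$ and $V=\max\{v_1,v_2\}=v_1+d^+$. The subsolution property, (O), and the inequalities of Kato and Young give
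\begin{align}
-\Delta V+c(|\nabla V|^{\gamma_2}+|d|)&\le Cf_2,\label{K1}\\
-\Delta v_1+c(|\nabla v_1|^{\gamma_1}+|d|)&\le C(f_1+d^+),\label{K2}\\
-\Delta v_2+c|\nabla v_2|^{\gamma_2}&\le C(f_2+|d|),\label{K3}\\
-\Delta V+\xi_2\cdot\nabla V+\alpha_2d^+&\le C(f_2+|\xi_2|^{\gamma_2'}).\label{K4}
\end{align}

\textbf{Step 2: a regular part of $m_2$.} Write $L^*\phi=-\Delta\phi-\dv(\xi_2\phi)+\alpha_2\phi$, so that $L^*m_2=\sigma:=\alpha_1m_1$. Let $T_t$ be the semigroup, acting on finite measures, of the diffusion with generator $\Delta-\xi_2\cdot\nabla$, killed at rate $\alpha_2$ and at explosion. For a finite measure $\tau$ and bounded $\psi\ge0$, set $\tau[\psi]=\int_0^\infty\psi(t)T_t\tau\,dt$. It\^o's formula (for $\psi\in C^1$ with $\psi'$ bounded) and the semigroup property give
\[
L^*\tau[\psi]=\psi(0)\tau+\tau[\psi'],\qquad (\tau[\psi])[\chi]=\tau[\psi*\chi].
\]

We have $\sigma[1]=m_2$. Indeed, for $0\le\varphi\in C_c(\RN)$, let $w_r$ solve $-\Delta w_r+\xi_2\cdot\nabla w_r+\alpha_2w_r=\varphi$ in $B_r$ with zero boundary values. Green's formula gives $\int_{B_r}w_r\sigma\le\int\varphi m_2$. Letting $r\to\infty$ in the Feynman--Kac formula for $w_r$, we get $\sigma[1]\le m_2$. The difference $\phi$ satisfies $L^*\phi=0$ and $(1+|\xi_2|)\phi\in L^1$. Testing with $\eta(x/r)$ gives $\int\alpha_2\phi=0$, so $\phi=0$.

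Fix an integer $n\ge\gamma_2'$, and put $\se(t)=e^{-t}$, $\psi=(1-\se)^n$ and $\nu=\sigma[\psi]\le m_2$. Then $L^*\nu=\sigma[\psi']$. Since $0\le\psi'\le n\psi^{1/\gamma_2}$, H\"older's inequality gives $\sigma[\psi']\le n\nu^{1/\gamma_2}m_2^{1/\gamma_2'}$ a.e. Hence $\sigma[\psi']/\nu\in L^{\gamma_2'}(\nu)$, and Proposition \ref{P} shows that $I_{\gamma_2'}(\nu)<\infty$. By \eqref{K1} and Lemma \ref{Libp}(a),
\begin{equation}\label{dnu}
\int|d|\,\nu<\infty .
\end{equation}
Now put $\tau=\sigma+\sigma[\se]$. The inequalities $1\le\psi+n\se$, $\se*1\le1$ and $\se*\psi\le\psi$ imply
\begin{equation}\label{tau}
\tau\le Cm,\qquad m\le C(\tau+\nu),\qquad \tau[1]\le2m_2,\qquad \tau[\psi]\le2\nu .
\end{equation}

\textbf{Step 3: localized sources.} For $R\ge1$ let $\eta_R=\eta(x/R)^n$. Then $I_{\gamma_1'}(\eta_Rm)\le C$ and $I_{\gamma_2'}(\eta_Rm)<\infty$. Suppose that $\phi,s\ge0$ satisfy
\begin{equation}\label{adm}
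L^*\phi=s,\qquad \phi\le Cm_2,\qquad s\le CM,\quad\text{where } M:=\phi+\eta_Rm .
\end{equation}
Then $\Delta M+\dv\bigl(\xi_2\phi-\nabla(\eta_Rm)\bigr)=\alpha_2\phi-s$, and the right side is bounded in modulus by $CM$. Let $J=\nabla\phi+\xi_2\phi$, so that $\dv J=\alpha_2\phi-s$. Proposition \ref{P} gives
\begin{equation}\label{flux}
I_q(M)+\int_{\{M>0\}}|J|^qM^{1-q}\le C\bigl(1+I_q(\eta_Rm)\bigr),\qquad q\in\{\gamma_1',\gamma_2'\}.
\end{equation}
Also $\int f_2M<\infty$. Applying Lemma \ref{Libp}(a) to \eqref{K1}, \eqref{K2} and \eqref{K3} in turn, we see that
\begin{equation}\label{fin}
|d|,\ |\nabla v_1|^{\gamma_1},\ |\nabla v_2|^{\gamma_2}\in L^1(M),
\end{equation}
with bounds that may depend on $R$. By \eqref{flux} and \eqref{fin}, $|\nabla v_k|(\phi+|\nabla\phi|+|J|)\in L^1$. So we may test with $\phi$, and Lemma \ref{Libp}(b) gives
\begin{equation}\label{parts}
\int(\nabla w\cdot J+\alpha_2w\phi)=\int ws\qquad\text{for } w=d \text{ and } w=d^+ .
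\end{equation}

\textbf{Step 4: global integrability.} Choose $\phi=(\eta_R\tau)[2-\se]$, for which $s=\eta_R\tau+(\eta_R\tau)[\se]$. By \eqref{tau}, $\phi\le4m_2$ and $s\le C\eta_Rm+\phi$, so \eqref{adm} holds. Moreover,
\[
\phi\le2\tau[\psi]+2n(\eta_R\tau)[\se]\le4\nu+2ns,\qquad\text{and hence}\qquad M\le C(s+\nu).
\]
Let $X=\int(|\nabla v_1|^{\gamma_1}+|d|)M$, which is finite by \eqref{fin}. Test \eqref{K4} with $\phi$, and use $V=v_1+d^+$, \eqref{parts}, and \eqref{flux} with $q=\gamma_1'$. This gives
\[
\int d^+s\le C-\int\nabla v_1\cdot J\le C\bigl(1+X^{1/\gamma_1}\bigr).
\]
Since $\int f_1M+I_{\gamma_1'}(M)\le C$, we deduce from \eqref{K2}, Lemma \ref{Libp}(a) and \eqref{dnu} that
\[
X\le C\Bigl(1+\int d^+M\Bigr)\le C\Bigl(1+\int d^+s\Bigr)\le C\bigl(1+X^{1/\gamma_1}\bigr).
\]
Thus $X\le C$ for all $R$, and therefore
\begin{equation}\label{glob}
\int(|\nabla v_1|^{\gamma_1}+|d|)\,m<\infty .
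\end{equation}

\textbf{Step 5: conclusion.} Put $E_k=H_k(x,\nabla v_k)+\ell_k(x,\xi_k)-\xi_k\cdot\nabla v_k\ge0$. The subsolution property reads
\begin{equation}\label{lin}
-\Delta v_k+\xi_k\cdot\nabla v_k+\alpha_k(v_k-v_j)+E_k\le F_k-\hat\lambda .
\end{equation}
Apply Step 3 to $\phi=(\eta_R\sigma)[1]$ and $s=\eta_R\sigma$. Testing \eqref{lin} for $k=2$ with $\phi$ and using \eqref{parts}, we get
\[
\int\bigl(\nabla v_1\cdot J+d\,\eta_R\sigma+E_2\phi\bigr)\le\int(F_2-\hat\lambda)\phi .
\]
Let $J_k=\nabla m_k+\xi_km_k$. As $R\to\infty$, we have $\phi\uparrow m_2$, so $J\to J_2$ in distributions. By \eqref{flux} and $M\le m_2+m$, the fields $J/m$ are bounded in $L^{\gamma_1'}(m)$, and so converge weakly there to $J_2/m$. In view of \eqref{glob},
\[
\int\bigl(\nabla v_1\cdot J_2+d\,\sigma+E_2m_2\bigr)\le\int(F_2-\hat\lambda)m_2 .
\]
Next, $\nabla m_1=\nabla m-J_2+\xi_2m_2$, so $\nabla m_1/m$ and $J_1/m$ belong to $L^{\gamma_1'}(m)$. We may therefore test \eqref{lin} for $k=1$ with $m_1$:
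\[
\int\bigl(\nabla v_1\cdot J_1-d\,\sigma+E_1m_1\bigr)\le\int(F_1-\hat\lambda)m_1 .
\]
Since $\dv(J_1+J_2)=0$, Lemma \ref{Libp}(b) gives $\int\nabla v_1\cdot(J_1+J_2)=0$. Adding the two inequalities, we arrive at
\[
0\le\sum_k\int E_km_k\le\lambda-\hat\lambda\le0 .
\]
Hence $\hat\lambda=\lambda$ and $E_k\equiv0$. Both $\nabla u_k$ and $\nabla v_k$ then maximize the strictly concave function $p\mapsto\xi_k\cdot p-H_k(x,p)$, so $v_k=u_k+c_k$. Finally, the subsolution property gives $\alpha_k(c_k-c_j)\le0$ for both $k$, and so $c_1=c_2$.
\end{proof}

\subsection{Non-uniqueness}
We construct a subsolution from a chain of plateaus which alternate between the two components. Each plateau has a steep wall with one gentle opening, and this opening lies on the next, much higher, plateau. We then show that cutting the chain anywhere lowers the critical value by a fixed amount.

\begin{proof}[Proof of Theorem \ref{T2}]
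Constants $c,C$ depend only on $N$ and the data in Assumption \ref{A1}.

\textbf{Step 1: the sources.} Let $\kappa=(\ug-1)/(\ug+1)$. Then
\[
(1+\kappa)/\ug=1-\kappa,\qquad \kappa\gamma_k'\le1,\qquad 1+\kappa\le\ug .
\]
For $n\ge0$ let $x_n=6ne_1$ and $z_n=x_n+5e_1$, and let $k_n=1$ for even $n$ and $k_n=2$ for odd $n$. Given a large number $b_1$, define
\[
b_{n+1}=\Lambda b_n^{\gamma_{k_n}},\qquad \delta_n=b_n^{-\kappa}\le\tfrac1{10}\qquad(n\ge1),
\]
where $\Lambda\ge1$ is chosen below, independently of $b_1$. Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. For $n\ge1$ put
\begin{gather*}
\chi_n(x)=\theta\Bigl(\frac{5-|x-x_n|}{\delta_n}\Bigr)\,\theta(|x-z_n|-1),\\
S_n=\partial B_5(x_n)\setminus B_{1/2}(z_n),\qquad \omega_n=\min\{1,\dist(\cdot,S_n)\}.
\end{gather*}
Note that $\chi_n=1$ on $B_2(z_{n-1})$. Define $v_k=\sum_{n\ge1,\,k_n=k}b_n\chi_n$; the terms of each sum have disjoint supports.

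Let $k=k_n$. In $B_5(x_n)$ we have
\[
\cN_k[\bm v]\le C\bigl(b_n\delta_n^{-2}+(b_n/\delta_n)^{\gamma_k}\bigr)\le C(b_n/\delta_n)^{\gamma_k}.
\]
On $B_5(x_n)\cap\{\omega_n>\delta_n\}$ we have $v_k=b_n\theta(|x-z_n|-1)$. At points of this set in $B_2(z_n)$, it follows that $\cN_k[\bm v]\le Cb_n^{\gamma_k}-b_{n+1}/\alpha_0$, and we fix $\Lambda$ to make this negative. At its other points, $\cN_k[\bm v]\le Cb_n$. Outside the balls $B_5(x_n)$ with $n\ge1$ and $k_n=k$, we have $\cN_k[\bm v]\le C_1$. Finally, $\cN_1[\bm v]\le C_1-b_1/\alpha_0$ in $B_2(z_0)$.

For $n\ge1$, choose $0\le g_n\in C_c^\infty(B_5(x_n))$ which differs by at most $1$, on this ball, from $(\cN_{k_n}[\bm v]-C_1-1)^+$. Then
\begin{equation}\label{gn}
g_n\le C(b_n/\delta_n)^{\gamma_{k_n}}\le Cb_{n+1}^{1+\kappa}\le Cb_{n+2},\qquad g_n\le Cb_n\ \text{ on }\{\omega_n>\delta_n\}.
\end{equation}
Let $g_0=-\alpha_0^{-1}b_1\theta(2-|x-z_0|)$, and set
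\[
f_k=C_1+2+|x|^2+\sum_{n\ge0,\ k_n=k}g_n .
\]
These functions are smooth and coercive, and $\cN_k[\bm v]\le f_k$. Hence $\lambda^*(\bm f)\ge0$. For $M\ge1$, define $\bm f^M$ by keeping only the terms with $n\le M$. Steps 2--4 show that, if $b_1$ is large enough, then
\begin{equation}\label{gap}
\lambda^*(\bm f^M)\le-1\qquad\text{for all } M .
\end{equation}

\textbf{Step 2: an inequality across the wall.} Let $O_n=B_{6n+6}(0)$ and $B_*=B_{1/2}(0)$. For Lipschitz $W\ge0$ and $n\ge1$,
\begin{equation}\label{Poin}
\int_{O_n}W\le Cn^{N+1}\Bigl(\int_{B_*}W+\int_{O_n}\omega_n|\nabla W|\Bigr).
\end{equation}
With $\omega_n$ replaced by $1$, this is Poincar\'e's inequality on a ball. To insert the weight, recall from \cite{BS} that
\[
\inf_{a\in\mathbb R}\int_\Omega|W-a|\le C_\Omega\int_\Omega\dist(x,\partial\Omega)|\nabla W|
\]
for every bounded connected Lipschitz domain $\Omega$. Apply this to $B_5(x_n)$, to $B_6(x_n)\setminus\overline B_5(x_n)$, which is connected because $N\ge2$, and to $B_{1/2}(z_n)$. None of these meets $S_n$, and the third overlaps the other two. Hence $\int_{B_6(x_n)}|W-a|\le C\int_{O_n}\omega_n|\nabla W|$ for some $a$.

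Let $\tilde W=a+\theta(2|x-x_n|-11)(W-a)$. The integrals of $|\nabla\tilde W|$ and $|W-\tilde W|$ over $O_n$ are at most $C\int_{O_n}\omega_n|\nabla W|$. The unweighted inequality for $|\tilde W|$ now gives \eqref{Poin}.

\textbf{Step 3: energy estimates.} Suppose that \eqref{gap} fails for some $M$, so that $\cN_k[\bm w]\le f_k^M+1$ for some $\bm w$. Add a constant to $\bm w$ so that each of the sets $\{w_1\ge0\}$ and $\{w_1\le0\}$ fills at least half of $B_1(z_0)$. Put
\[
W_k=w_k^+,\qquad X_n=\int_{O_n}W_{k_n},\qquad \beta=1+\int_{B_*}(W_1+W_2).
\]
Let $U^r$ denote the open $r$-neighbourhood of a bounded set $U$, where $0<r\le1$. Kato's inequality and Lemma \ref{Libp}(a), with $\phi=((1-\dist(\cdot,U)/r)^+)^{\gamma_k'}$, give
\begin{equation}\label{en}
\int_U\Bigl(|\nabla W_k|^{\gamma_k}+W_k+\Ind_{\{w_k\ge0\}}(f_k^M)^-\Bigr)\le C\int_{U^r}\Bigl(r^{-\gamma_k'}+(f_k^M)^++W_j\Bigr).
\end{equation}

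Take first $k=1$, $U=O_0$ and $r=1$. As $f_1^M\le C$ on $U^r$ and $f_1^M\le C-b_1/\alpha_0$ on $B_1(z_0)$, we get
\begin{equation}\label{low}
b_1+\int_{O_0}|\nabla W_1|^{\gamma_1}\le C(1+X_1).
\end{equation}
Since $W_1$ vanishes on half of $B_1(z_0)$, Poincar\'e's inequality gives $X_0\le C(1+X_1)^{1/\ug}$. Then \eqref{en} with $k=2$, $U=B_*$ and $r=1/2$ shows that
\begin{equation}\label{beta}
\beta\le C(1+X_1)^{1/\ug}.
\end{equation}

Next let $1\le n\le M$, $k=k_n$ and $\gamma=\gamma_k$. The $1$-neighbourhood of $O_n$ lies in $O_{n+1}$ and does not meet $B_5(x_{n+2})$. By \eqref{gn}, on this neighbourhood $f_k^M\le C(b_n/\delta_n)^\gamma$, and $f_k^M\le Cb_n$ where $\omega_n>\delta_n$. Also $\delta_n^{-\gamma'}\le b_n$. We use \eqref{en} with $r=\delta_n$ on the two sets
\[
U_1=O_n\cap\{\omega_n>2\delta_n\},\qquad U_2=\{\omega_n\le2\delta_n\}.
\]
The set $U_2^r$ has measure at most $C\delta_n$. Together with H\"older's inequality, this gives
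\begin{align*}
\int_{U_1}|\nabla W_k|&\le Cn^N(b_n+X_{n+1})^{1/\gamma},\\
\int_{U_2}|\nabla W_k|&\le C\delta_n^{1/\gamma'}\bigl(\delta_n(b_n/\delta_n)^\gamma+X_{n+1}\bigr)^{1/\gamma}\le C\bigl(b_n+X_{n+1}^{1/\gamma}\bigr).
\end{align*}
On $U_2$ the weight $\omega_n$ is at most $2b_n^{-\kappa}$, and $1/\gamma\le1-\kappa$. So \eqref{Poin} yields
\begin{equation}\label{rec}
X_n\le Cn^{2N+1}\bigl(\beta+b_n^{1-\kappa}+X_{n+1}^{1/\gamma_{k_n}}\bigr),\qquad 1\le n\le M .
\end{equation}

Finally, let $V=\max\{w_1,w_2,0\}$. By Kato's inequality and \eqref{gn}, we have $-\Delta V+c|\nabla V|^{\ug}\le Cb_{M+1}^{1+\kappa}$ on the $1$-neighbourhood of $O_{M+1}$. This is where the truncation of $\bm f$ is used. Lemma \ref{Libp}(a) and \eqref{Poin} give
\begin{equation}\label{end}
X_{M+1}\le C(M+1)^{2N+1}\bigl(\beta+b_{M+1}^{1-\kappa}\bigr).
\end{equation}

\textbf{Step 4: proof of \eqref{gap}.} Put $Y_n=1+X_n/b_n^{1-\kappa}$ for $1\le n\le M+1$, and $Y_{M+2}=1$. From \eqref{beta}--\eqref{end} and the definition of $b_{n+1}$,
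\[
Y_n\le Cn^{2N+1}(Y_1+Y_{n+1})^{1/\ug},\qquad 1\le n\le M+1 .
\]
Let $a=(2N+1)\ug'$, so that $2N+1+a/\ug=a$. Then $Z=\max_{n\le M+2}n^{-a}Y_n$ satisfies $Z\le CZ^{1/\ug}$. Hence $Y_1\le C$, independently of $M$ and $b_1$. Now \eqref{low} gives $b_1\le Cb_1^{1-\kappa}$, which is false for large $b_1$. We fix such a $b_1$, and \eqref{gap} follows.

\textbf{Step 5: two solutions.} Theorem A gives a solution $(\bm u^M,\lambda_M)$ for the source $\bm f^M$, with $\lambda_M\le-1$ and $\inf\bm u^M=0$. Since $f^M_k\ge|x|^2-b_1/\alpha_0$, Lemma \ref{Ldesc}(b) shows that the $\lambda_M$ are bounded and that the infima are attained in a fixed compact set.

On any ball, $\bm f^M=\bm f$ for large $M$. By Lemma \ref{Lloc}, the functions $u_1^M-u_2^M$ and $\nabla u_k^M$ are locally bounded, uniformly in $M$, and hence so is $\bm u^M$. By $W^{2,q}$ and Schauder estimates, a subsequence converges in $C^2_{\rm loc}$ to a nonnegative solution for the source $\bm f$, with eigenvalue at most $-1$. Theorem A gives another nonnegative solution, with eigenvalue $\lambda^*(\bm f)\ge0$.
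\end{proof}

\appendix
\section{Proof of Proposition \ref{P}}\label{AppA}
We combine two known devices: a Bellman function evaluated along the heat flow, as in \cite{PV}, and the integral Bernstein method of \cite{L}, restricted to a superlevel set as in \cite{CG}.

\begin{proof}
\textbf{Step 1: reduction.} Assume $\rho\not\equiv0$. Put $\zeta=(1,\xi,a)$ and $\Gamma=\int|\zeta|^q\rho$. Periodize $\rho$ and $\rho\zeta$ by summing their translates under $L\mathbb Z^N$. Then evolve them by the heat flow on the torus $\RN/L\mathbb Z^N$. For $t>0$ this gives smooth functions $\rho_t>0$ and $\rho_t\zeta_t$, with $\zeta_t=(1,\xi_t,a_t)$, which satisfy the original equation. Jensen's inequality gives $\int|\zeta_t|^q\rho_t\le\Gamma$. We shall prove that $b_t=\nabla\log\rho_t$ satisfies
\begin{equation}\label{goal}
\int|b_t|^q\rho_t\le C(N,q)\,\Gamma,\qquad t>0 .
\end{equation}
Letting $t\to0$ and then $L\to\infty$, we obtain
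\[
\Bigl|\int\rho\dv\varphi\Bigr|\le(C\Gamma)^{1/q}\|\varphi\|_{L^{q'}(\rho)},\qquad\varphi\in C_c^\infty(\RN;\RN),
\]
and the proposition follows by duality.

From now on we omit the subscript $t$ and integrate over the torus. With $y=(b,\zeta)$, both $\rho$ and $\rho y$ solve the heat equation. Hence, for every function $G$ that is smooth on $\{\zeta\ne0\}$,
\begin{equation}\label{heat}
-\frac{d}{dt}\int G(y)\rho=\int\sum_iD^2G(y)[\partial_iy,\partial_iy]\,\rho .
\end{equation}

\textbf{Step 2: the Bellman function.} Fix a smooth nondecreasing $\omega$ with $\omega=0$ on $[0,1]$ and $\omega=1$ on $[2,\infty)$. Let $K\ge4$. Constants $C$ do not depend on $K$, while constants $C_K$ may. Set $r=K|\zeta|$, $\theta=|b|/r$ and
\[
\Theta=\int_0^{|b|}s^{q-1}\omega(s/r)\,ds,\qquad W=|b|^{q-2}\omega(\theta),\qquad W_1=|b|^{q-2}\theta\omega'(\theta).
\]
These functions vanish outside $U=\{|b|>r\}$, and $\theta\le2$ on the support of $W_1$. Put $Y=\nabla_b\Theta=Wb$ and
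\[
E=\Ind_U|b|^{q-2}|\nabla\zeta|^2,\qquad Q=\sum_iD_b^2\Theta[\partial_ib,\partial_ib].
\]
Direct computation gives
\begin{gather*}
Q=W|\nabla b|^2+\bigl((q-2)W+W_1\bigr)\bigl|\nabla|b|\bigr|^2\ge\min\{1,q-1\}\,W|\nabla b|^2+W_1\bigl|\nabla|b|\bigr|^2,\\
0\le\Theta\le W|b|^2,\qquad |\partial_r\Theta|\le2^qW|b|,\qquad \partial_rY=-W_1b/r .
\end{gather*}
In particular, the mixed term satisfies
\begin{equation}\label{mixed}
\Bigl|\sum_i(\partial_rY\cdot\partial_ib)\,\partial_ir\Bigr|\le2KW_1\bigl|\nabla|b|\bigr|\,|\nabla\zeta|\le C_K\sqrt{QE}.
\end{equation}
For $\theta\ge2$ we have $\Theta=|b|^q/q-c_0r^q$ with $c_0>0$, so $D^2_\zeta\Theta\le0$. For $1\le\theta\le2$, homogeneity gives $|D^2_\zeta\Theta|\le C_K|b|^{q-2}$. Thus \eqref{heat} yields
\begin{equation}\label{decay}
-\frac{d}{dt}\int\Theta\rho\le C_K\int(Q+E)\rho .
\end{equation}

\textbf{Step 3: the Bernstein estimate.} At each fixed time the equation reads
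\begin{equation}\label{log}
\frac{\Delta\rho}{\rho}=\dv b+|b|^2=g:=a-\dv\xi-\xi\cdot b .
\end{equation}
On $U$ we have $|b|\ge1$ and $|a|,|\xi|\le|b|/K$. Therefore $|b|^2\le2\sqrt N(|\nabla b|+|\nabla\zeta|)$ there, and
\begin{equation}\label{b4}
W|b|^4\le C(Q+E).
\end{equation}
Since $b$ is a gradient, differentiating \eqref{log} gives $\Delta b+2(b\cdot\nabla)b=\nabla g$. Multiplying by $\rho Y$ and integrating, we find
\[
\int\rho\,\nabla Y:\nabla b=\int\rho\,Y\cdot(b\cdot\nabla)b-\int\rho\,Y\cdot\nabla g .
\]
By \eqref{mixed}, the left side is at least $\int(Q-C_K\sqrt{QE})\rho$.

For the first term on the right, write $Y\cdot(b\cdot\nabla)b=b\cdot\nabla\Theta-\partial_r\Theta\;b\cdot\nabla r$, and note that $\int\rho\,b\cdot\nabla\Theta=-\int\Theta g\rho$. This term is therefore at most
\[
\int\bigl(2K^{-1}W|b|^4+C_KW|b|^2|\nabla\zeta|\bigr)\rho .
\]
For the second term, we use
\begin{gather*}
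\bigl|Y\cdot\nabla(a-\xi\cdot b)\bigr|\le2W|b|^2|\nabla\zeta|+K^{-1}W|b|^2|\nabla b|,\\
\int\rho\,Y\cdot\nabla\dv\xi=-\int\rho\,(\dv Y+W|b|^2)\dv\xi,\\
|\dv Y|\le CW|\nabla b|+W_1\bigl|\nabla|b|\bigr|+2KW_1|\nabla\zeta| .
\end{gather*}
Combining these estimates with \eqref{b4} and the Cauchy--Schwarz inequality, we obtain
\[
\int Q\rho\le\frac CK\int Q\rho+C_K\int\bigl(\sqrt{QE}+E\bigr)\rho .
\]
We now fix $K$ large, depending only on $N$ and $q$, and conclude that $\int Q\rho\le C\int E\rho$.

\textbf{Step 4: integration in time.} As $t\to\infty$, $b\to0$ uniformly on the torus, while $r\ge K$. So $\Theta=0$ for large $t$. Also $|b|^q\le q\Theta+(2r)^q$. Let $P$ be the left side of \eqref{goal} at a time $t_0>0$; it is finite by smoothness. By \eqref{decay} and Step 3,
\begin{equation}\label{last}
P\le C\Gamma+C\int_{t_0}^\infty\!\!\int E\rho\,dx\,dt .
\end{equation}
Apply \eqref{heat} to the convex function $G=|z|^q$, where $z=(\delta b,\zeta)$ and $0<\delta\le1$. The Hessian of $|z|^q$ with respect to $z$ is at least $c|z|^{q-2}$, and $\delta|b|\le|z|\le2|b|$ on $U$. So the integrand on the right of \eqref{heat} is at least $c\,\delta^{(q-2)^+}E\rho$. Hence
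\[
\int_{t_0}^\infty\!\!\int E\rho\,dx\,dt\le C\delta^{-(q-2)^+}(\delta^qP+\Gamma)=C\delta^{\min\{q,2\}}P+C\delta^{-(q-2)^+}\Gamma .
\]
For small $\delta$, substituting this in \eqref{last} gives \eqref{goal}.
\end{proof}

\section{Proof of Lemma \ref{Lgrad}}\label{AppB}
\begin{proof}
We use a standard blow-up argument. Write $H=H_k$ and $\gamma=\gamma_k$. If the lemma is false, there are $w_n,x_n,r_n,G_n$ as in its statement with
\[
|\nabla w_n(x_n)|\ge n\bigl(G_n^{1/\gamma}+r_n^{-1/(\gamma-1)}\bigr).
\]
Let $y_n$ maximize $(r_n-|y-x_n|)|\nabla w_n(y)|^{\gamma-1}$ over $\overline B_{r_n}(x_n)$. Put $M_n=|\nabla w_n(y_n)|\ge|\nabla w_n(x_n)|$, $\varepsilon_n=M_n^{1-\gamma}$ and
\[
\tilde w_n(z)=\frac{w_n(y_n+\varepsilon_nz)-w_n(y_n)}{\varepsilon_nM_n}.
\]
Then $|\nabla\tilde w_n(0)|=1$. On the ball $|z|\le n^{\gamma-1}/2$ we have $|\nabla\tilde w_n|\le2^{1/(\gamma-1)}$ and
\[
\bigl|-\Delta\tilde w_n+M_n^{-\gamma}H(y_n+\varepsilon_nz,M_n\nabla\tilde w_n)\bigr|\le n^{-\gamma}.
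\]
By (A3), a subsequence of the rescaled Hamiltonians converges locally uniformly to a locally Lipschitz function $\bar H(p)\ge|p|^\gamma/C_1$, independent of $z$. Elliptic estimates give a nonconstant limit $w$ with bounded gradient and $\Delta w=\bar H(\nabla w)$ in $\RN$.

Choose a unit vector $e$ with $s=\sup\partial_ew>0$. Passing to a limit of translates of $w$, we may assume that this supremum is attained. We have $\partial_ew\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and $|\Delta\partial_ew|\le C|\nabla\partial_ew|$ a.e. The strong maximum principle gives $\partial_ew\equiv s$. Then $\Delta w\ge s^\gamma/C_1$ in $\RN$. By the divergence theorem on large balls, this is impossible for a function with bounded gradient.
\end{proof}

\end{document}
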